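\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,enumitem}
\def\C{\mathbb C}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\O{\mathcal O}\def\A{\mathscr A}\def\BB{\mathbf B}\def\e{\boldsymbol e}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\pr}{pr}
\let\leq\leqslant\let\geq\geqslant
\newtheorem{alphtheo}{Theorem}
\renewcommand{\thealphtheo}{\Alph{alphtheo}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{ques}{Question}

\title[Quasi-positivity with bounded multiplicities]{Quasi-positive orbifold cotangent bundles;\\ multiplicities independent of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
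\begin{abstract}
We study the orbifold cotangent bundle along a general hyperplane arrangement in $\P^n$. There is an absolute constant $m_0$ such that, for multiplicities at least $m_0$, this bundle is ample modulo boundary if and only if there are at least $4n-2$ hyperplanes. For multiplicities at least $2$, it is enough to take $32n$ hyperplanes. Earlier results required multiplicities at least $2n$, and we show that a bound linear in $n$ is unavoidable under the explicit genericity hypotheses used there. Applications to hyperbolicity follow.
\end{abstract}
\maketitle

\section{Introduction}
\subsection*{Quasi-positivity along hyperplane arrangements}
Let $\A=\{H_1,\dots,H_d\}$ be an arrangement of hyperplanes in linear general position in $\P^n$, $n\geq2$. Give $H_i$ a multiplicity $m_i\in\Q_{\geq1}\cup\{\infty\}$, and set $\Delta=\sum(1-1/m_i)H_i$. The cotangent bundle of the Campana orbifold $(\P^n,\Delta)$ is called \textsl{ample modulo boundary} if its augmented base locus lies over $\A$. Darondeau and Rousseau introduced this notion and extended an example of Noguchi~\cite{Nog} as follows.

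\begin{theo}[Darondeau--Rousseau {\cite[Theorems A and B]{DR}}]\label{theo:DR}
Assume that $d\geq\binom{n+2}2$, and that no $\binom{n+2}2$ of the hyperplanes lie on a quadric of the dual space. If all $m_i\geq2n+2$, the orbifold cotangent bundle is ample modulo boundary.
\end{theo}

Dérand identified the quadrics of rank at most $4$ as the relevant ones. For general arrangements, her results read as follows.

\begin{theo}[Dérand {\cite[Theorems B, C and D]{Der}}]\label{theo:Der}
Let $\A$ be general. If all $m_i\geq2n$, the orbifold cotangent bundle is ample modulo boundary if and only if $d\geq4n-2$. The logarithmic cotangent bundle is big if and only if $d\geq2n+1$.
\end{theo}

Low multiplicities are explicitly left open in~\cite{DR}. There the authors obtain bigness for $m_i\geq m\geq3$ and $d\geq2n(\frac{2n}{m-2}+1)$, with no further genericity, using~\cite{CR}. For fixed $m$ this bound is quadratic in $n$. In the plane, bigness holds for $m_i\geq2$ and $d\geq11$ by~\cite{CDR}.

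\subsection*{Main results of the paper}
An arrangement is \textsl{general} if it belongs to a suitable non-empty Zariski open set. Our first result removes the dependence of the multiplicities on the dimension, and keeps the optimal number of hyperplanes.

\begin{alphtheo}\label{theo:A}
There is an absolute constant $m_0$ with the following property. For every $n\geq2$, the orbifold cotangent bundle along a general arrangement of $d$ hyperplanes in $\P^n$, with multiplicities $m_i\geq m_0$, is ample modulo boundary if and only if $d\geq4n-2$.
\end{alphtheo}

The same proof gives bigness close to the logarithmic threshold $2n+1$.

\begin{alphtheo}\label{theo:B}
For every $\varepsilon>0$ there is $m(\varepsilon)$ such that, for every $n\geq2$, the orbifold cotangent bundle along a general arrangement of $d\geq(2+\varepsilon)n$ hyperplanes in $\P^n$, with multiplicities $m_i\geq m(\varepsilon)$, is big.
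\end{alphtheo}

A different argument covers all multiplicities, with an explicit bound that is linear in $n$.

\begin{alphtheo}\label{theo:C}
Let $m>1$ be rational. The orbifold cotangent bundle along a general arrangement of $d\geq8n\left(\frac m{m-1}\right)^2$ hyperplanes in $\P^n$, with multiplicities $m_i\geq m$, is ample modulo boundary. In particular, $32n$ hyperplanes suffice for all multiplicities $m_i\geq2$.
\end{alphtheo}

These theorems need more genericity than Theorem~\ref{theo:DR}, and this cannot be avoided.

\begin{alphtheo}\label{theo:D}
Let $m\geq2$ be an integer and $n\geq4m-1$. For every $d\geq\binom{n+2}2$, there is an arrangement satisfying the genericity hypothesis of Theorem~\ref{theo:DR} whose orbifold cotangent bundle with multiplicities $m$ is not ample modulo boundary.
\end{alphtheo}

Finally, the hyperbolicity results of \cite{DR,Der} extend to the new range.

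\begin{alphtheo}\label{theo:E}
Let $\A$ be general and all $m_i\geq m$, where $m\geq2$ is an integer. Assume either $d\geq4n-2$ and $m\geq m_0$, or $d\geq8n\left(\frac m{m-1}\right)^2$. Then $(\P^n,\Delta)$ and the Fermat cover of $\A$ with ramification $m$ are Kobayashi-hyperbolic.
\end{alphtheo}

The constant $m_0$ given by the proof is effective but very large, and we do not compute it. For $2\leq m<m_0$, we only locate the least admissible $d$ between $4n-2$ and $32n$.

\subsection*{Organization of the paper}
In \S\ref{se:setting} we recall the obstructions to ampleness and compare the tautological bundle with divisors on a modification of the Grassmannian of lines.

In \S\ref{se:optimal} we prove Theorems~\ref{theo:A} and~\ref{theo:B}. The differentials of~\cite{DR} are determinants of size $n$, which is the source of the bound on $m$. We show that, for a random arrangement, the underlying matrix has a bounded number of small singular values. This gives an inequality for holomorphic discs, and Poletsky--Rosay theory turns it into sections.

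In \S\ref{se:K3} we prove Theorem~\ref{theo:C} by specializing the arrangement to points of a K3 surface. Theorem~\ref{theo:D} is proved in \S\ref{se:special} and Theorem~\ref{theo:E} in \S\ref{se:hyp}.

\section{Positivity of orbifold cotangent bundles}\label{se:setting}
\subsection{The non-ample locus}
We may assume $d\geq n+1$. Equations $\ell_1,\dots,\ell_d$ of the hyperplanes embed $V=\C^{n+1}$ in $\C^d$, and we write $x_i=\ell_i(x)$. Set $U=\P^n\setminus\A$ and $u_i=1-1/m_i$. A point of $\P(\Omega_{\P^n})$ is a flag $\C x\subset\Lambda=\langle x,y\rangle\subset V$.

Let $\pi\colon Y\to\P^n$ be an adapted Galois cover, as in~\cite{DR}. The bundle $\Omega(\pi,\Delta)$ is locally generated by the pull-backs of the forms $z_j^{-u_j}dz_j$. Here the $z_j$ are affine coordinates that include equations of the hyperplanes through the given point, and the exponent is $0$ for the other coordinates. If all $m_i$ equal an integer $m$, one can use the \textsl{Fermat cover} $Y=\{[Z]:(Z_i^m)_i\in V\}$, for which $\Omega(\pi,\Delta)=\Omega_Y$.

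Set $Y'=\P(\Omega(\pi,\Delta))$ and $L=\O_{Y'}(1)$, and denote by $A$ any pull-back of $\O_{\P^n}(1)$. As $L+kA$ is ample for large $k$, one has $\BB_+(L)=\bigcap_N\Bs(NL-A)$.

Let $\BB(\Delta)\subset\P(\Omega_U)$ be the common zero set of the global sections of the sheaves $S^{[N]}\Omega(\P^n,\Delta)\otimes\O(-1)$, $N\geq1$. These are the Galois invariant sections of the bundles $NL-A$. Multiplying a section by its conjugates shows, as in~\cite{DR}, that the preimage of $\BB(\Delta)$ in $Y'$ is the part of $\BB_+(L)$ over $U$. So ampleness modulo boundary means $\BB(\Delta)=\emptyset$, and bigness means $\BB(\Delta)\neq\P(\Omega_U)$.

The set $\BB(\Delta)$ can only shrink when multiplicities increase or hyperplanes are added. It will therefore suffice to treat equal multiplicities.

\subsection{Obstructions to orbifold positivity}
For a flag $(x,\Lambda)$ over $U$, let $w=y/x\in\C^d$, where operations are coordinatewise. Define
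\[
\Sigma=\bigl\{(x,\Lambda)\in\P(\Omega_U):\dim\{x'\in V:wx'\in V\}\geq2\bigr\}.
\]
The next lemma is essentially due to Dérand~\cite{Der}. We include a proof.

\begin{lemm}\label{lemm:sigma}
One always has $\Sigma\subset\BB(\Delta)$. For a general arrangement, $\Sigma\neq\P(\Omega_U)$ if $d\geq2n+1$, and $\Sigma=\emptyset$ if and only if $d\geq4n-2$.
\end{lemm}
\begin{proof}
For the first claim we may take all $m_i=\infty$. The forms $d\log(x_i/x_j)$ then generate $L$, and their values are the $w_i-w_j$. Suppose that $x'\in V\setminus\C x$ and $y'=wx'\in V$. Then $w$ is constant along the curve of flags $(x+tx',y+ty')$. So $L$ has degree zero on this curve, which lies in $\BB_+(L)$.

For the second claim, take $w$ with distinct entries, $V=\langle1,w,w^3,\dots,w^{2n-1}\rangle$, $x=1$ and $y=w$. Then $\{x'\in V:wx'\in V\}=\C x$, and this condition is open in $(V,x,y)$.

A point of $\Sigma$ gives a quadric $q=xy'-x'y\in S^2V$ of rank at most $4$ through all the points $\ell_i$. It is non-zero by unique factorization. Quadrics of rank at most $4$ form a cone of dimension $4n-2$, and each general point lowers the dimension by one. So $\Sigma=\emptyset$ for $d\geq4n-2$.

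For the converse we may assume $d=4n-3$, so that some $q=xy'-x'y\neq0$ contains all $\ell_i$. It is irreducible because $d>2n$. Configurations with a point in the singular locus of such a quadric depend on at most $(4n-3)+(n-3)+(d-1)(n-1)<dn$ parameters. Hence the matrix $\left(\begin{smallmatrix}x&y\\x'&y'\end{smallmatrix}\right)$ vanishes at no $\ell_i$, and after row and column operations all $x_i\neq0$. By irreducibility, neither $y$ nor $x'$ is proportional to $x$. Thus $(x,\langle x,y\rangle)\in\Sigma$.
\end{proof}

\subsection{Comparison with the Grassmannian}
Consider the projective variety
\[
G=\{(\Lambda,p_1,\dots,p_d)\in\mathrm{Gr}(2,V)\times(\P^n)^d: p_i\subset\Lambda,\ \ell_i(p_i)=0\}.
\]
It carries the line bundles $B=\det\Lambda^\vee$ and $E_i=(\Lambda/p_i)^\vee$, with $B-E_i=p_i^\vee$. The form $\ell_i$ is a section of $E_i$, and it vanishes where the line $\Lambda$ lies in $H_i$.

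There is an obvious map $Y'\to G$ over $U$. Choose a smooth modification $\widehat Y\to Y'$, isomorphic over $U$, on which it becomes a morphism. We also write $H_i$ and $E_i$ for the divisors induced on $\widehat Y$.

\begin{lemm}\label{lemm:phi}
Let all $u_i$ equal $u$. On $\widehat Y$ one has $L\sim B-2A+\Phi$, where
\[
\ord\Phi=\max\bigl(0,\ \max_i\ord(uH_i-E_i)\bigr)
\]
along every prime divisor, and at every point of a smooth curve not mapped into the boundary. In particular, the $\Q$-divisors
\begin{equation}\label{eq:eff}
\Phi,\qquad\Phi-(uH_i-E_i),\qquad n\Phi-\sum_i(uH_i-E_i)
\end{equation}
are effective and supported over $\A$.
\end{lemm}
\begin{proof}
The tautological line in $T_{\P^n}$ is $\mathrm{Hom}(\C x,\Lambda/\C x)$, of class $2A-B$. Let $\tau=\sum\tau_j\partial/\partial z_j$ be a local generator. A local generator of $L^{-1}$ maps to $\varphi\tau$, and $\Phi$ is the divisor of $\varphi$.

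The functions $\varphi\tau_jz_j^{-u_j}$ are regular and have no common zero. So $\ord\varphi=\max_j(u_j\ord z_j-\ord\tau_j)$. If $z_j$ defines $H_i$, then $\ord E_i=\min(\ord z_j,\ord\tau_j)$. Since $\min_j\ord\tau_j=0$, the formula follows. For the last divisor in~\eqref{eq:eff}, use that at most $n$ hyperplanes pass through a point.
\end{proof}

\section{Ampleness modulo boundary with the optimal number of hyperplanes}\label{se:optimal}
This section proves the following statement.

\begin{theo}\label{theo:main}
For $0<\varepsilon\leq1$ there is an integer $m(\varepsilon)$ such that $\BB(\Delta)=\Sigma$ whenever $(2+\varepsilon)n\leq d\leq4n$, the arrangement is general, and all $m_i\geq m(\varepsilon)$.
\end{theo}

Theorems~\ref{theo:A} and~\ref{theo:B} follow from it by Lemma~\ref{lemm:sigma}, after discarding hyperplanes if $d>4n$. For Theorem~\ref{theo:A}, take $m_0=m(1)$ and note that $4n-2\geq3n$.

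In this section, a \textsl{constant} is a positive number that depends only on $\varepsilon$. The value of the constant $C$ may change from line to line. We fix
\[
\eta=\varepsilon/20,\qquad r=\lceil1/\eta\rceil.
\]

\subsection{Holomorphic discs}
A \textsl{disc} is a holomorphic map defined near the closed unit disc $\overline{\mathbb D}$. Its \textsl{centre} is the image of $0$. For functions on $\overline{\mathbb D}$, set
\[
[\psi]=\frac1{2\pi}\int_0^{2\pi}\psi(e^{i\vartheta})\,d\vartheta-\psi(0),\qquad
T(b)=\frac2\pi\int_{\mathbb D}b\log\frac1{|t|}\,d\mathrm{Area},\qquad
\square=\frac{\partial^2}{\partial t\,\partial\bar t}.
\]
Jensen's formula reads $[\psi]=T(\square\psi)$.

Given a disc in a projective variety and a line bundle $M$ with a continuous metric, put $T_M=[\log\|s\|]$, where $s$ is a holomorphic frame of $M^{-1}$ along the disc. We write $a\preceq b$ if $a-b$ is bounded above over all discs with a given centre. This bound may depend on everything else, including $n$ and $\A$. Up to bounded terms, $T_M$ is additive in $M$ and independent of the metric. Moreover $T_M\succeq0$ if $M$ has a section that does not vanish at the centre.

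The following converse combines known results; compare the disc formula of~\cite{Mag}.

\begin{lemm}\label{lemm:disc}
Let $M$ be a line bundle on a projective manifold $X$. Suppose that $T_M\succeq0$ for the discs centred at any point of a subset $Z$. Then there is a line bundle $M_0$ such that $M_0+kM$ is generated by global sections at every point of $Z$, for all $k\geq1$.
\end{lemm}
\begin{proof}
Rosay's theorem~\cite{Ros} concerns a continuous function $\varphi$ on a connected complex manifold. It states that the infimum of the boundary means of $\varphi$, over the discs centred at a point, is a plurisubharmonic function of that point or is identically $-\infty$.

Apply it to $\log\|\cdot\|$ on $M^{-1}$ minus the zero section. The resulting function is $\log\|\cdot\|+\inf T_M$. It defines a singular metric $h$ on $M$ with semipositive curvature, whose weights are finite on $Z$. Their Lelong numbers vanish on $Z$, so the multiplier ideals $\mathcal I(h^k)$ are trivial there by Skoda's lemma. By~\cite[Proposition~1]{Siu}, there is $M_0$, depending only on $X$, such that all the sheaves $\O(M_0+kM)\otimes\mathcal I(h^k)$ are globally generated.
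\end{proof}

For a disc in $G$, put $h_i=\frac12T_B-T_{E_i}$. The main work is the following estimate.

\begin{prop}\label{prop:key}
There is a constant $C$ such that, whenever $(2+\varepsilon)n\leq d\leq4n$, the following holds for a set of arrangements of positive Lebesgue measure. The discs in $G$ centred at the image of a point of $\P(\Omega_U)\setminus\Sigma$ satisfy
\[
\sum_ih_i\succeq0\qquad\text{and}\qquad T_B\preceq C\max_ih_i.
\]
\end{prop}

The point is that $C$ does not depend on $n$. We prepare the proof with three lemmas.

\subsection{Random arrangements}
Give $V\subset\C^d$ the standard Hermitian norm. For $I\subset\{1,\dots,d\}$, let $v_I$ denote the coordinates of $v$ indexed by $I$. We view $v\in V^2$ as a family of vectors $v_i\in\C^2$. For $\rho\in(\C^2)^d$, define
\[
\phi_\rho\colon V^2\to\C^d,\qquad\phi_\rho(v)=(\rho_i\wedge v_i)_i.
\]
Its norm is at most $\max|\rho_i|$. A family $c=(c_i)$ of unit vectors of $\C^2$ is \textsl{balanced} if $\sum_i|c_i\wedge b|^2=\frac d2|b|^2$ for all $b\in\C^2$.

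\begin{lemm}\label{lemm:random}
There is a constant $\sigma<1$ such that, for $n\geq r$, a set of arrangements of positive measure satisfies the following.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item If $v\in V\setminus\{0\}$ and $|I|\geq(\frac12-2\eta)d$, then $|v_I|>\sigma|v|$.
\item If $c$ is balanced and $|I|\geq(1-\eta)d$, there is no $r$-dimensional subspace of $V^2$ on which $|(\phi_cv)_I|\leq\sigma|v|$.
\end{enumerate}
\end{lemm}
\begin{proof}
We use standard net arguments (see~\cite{Ver}). Put $p=n+1$. Our choices give $p\leq(\frac12-3\eta)d$. Let $V$ be the image of a $d\times p$ matrix $\Gamma$ with independent complex Gaussian entries of variance $1/d$. For an absolute constant $C_0\geq1$, the event $\|\Gamma\|\leq C_0$ has probability at least $\frac12$. We work on this event.

We need two elementary bounds. A subset of the unit ball of a real normed space of dimension $k$ contains an $s$-net with at most $(3/s)^k$ points, for $s\leq1$. A centred complex Gaussian vector in $\C^k$, with $k\geq d/4$ and covariance at least $\kappa^2/d$, has norm at most $s$ with probability at most $(4s/\kappa)^{2k}$. The latter follows by bounding the density.

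\smallskip
(1) Fix $I$ with $|I|\geq(\frac12-2\eta)d$. If $|(\Gamma a)_I|\leq s_1$ for a unit vector $a$, then a point of an $s_1$-net satisfies this bound with $2C_0s_1$. This has probability at most
\[
(3/s_1)^{2p}(8C_0s_1)^{2|I|}\leq(Cs_1^{2\eta})^d.
\]
There are at most $2^d$ sets $I$. So for a small constant $s_1$, outside an event of probability $\frac18$, we have $|(\Gamma a)_I|\geq s_1|a|$ for all $a$ and all such $I$.

\smallskip
(2) Put $\kappa=s_1\sqrt\eta/(4C_0)$ and let $s\leq C_0\kappa$. Suppose that $c$ is balanced, that $|I|\geq(1-\eta)d$, and that $|(\phi_c\Gamma a)_I|\leq s|a|$ on an $r$-dimensional subspace $W\subset\C^2\otimes\C^p$. We claim that
\begin{equation}\label{eq:nondeg}
|b\wedge a|\geq\kappa|a|\qquad\text{for all $a\in W$ and all unit vectors $b\in\C^2$.}
\end{equation}
If not, some unit vector of $W$ is of the form $a=b\otimes a'+a''$ with $|a''|<\kappa$ and $|a'|\geq\frac12$. Since $c$ is balanced, at least $(\frac12-2\eta)d$ indices of $I$ satisfy $|c_i\wedge b|^2\geq\eta$. Step (1) then gives $|(\phi_c\Gamma a)_I|>\sqrt\eta\,s_1/2-C_0\kappa\geq s$, a contradiction.

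\smallskip
(3) Consider the tuples $(c,a_1,\dots,a_r)$, where $c$ is balanced and the $a_j$ form an orthonormal basis of a subspace satisfying~\eqref{eq:nondeg}. Take an $s$-net of this set for the maximum of the norms of the $c_i$ and $a_j$. At each point of the net, the vector $((\phi_c\Gamma a_j)_i)_{i\in I,\,j\leq r}$ is Gaussian. Its covariance is at least $\kappa^2/d$, by~\eqref{eq:nondeg} and the independence of the rows of $\Gamma$.

In the situation of (2), one of these vectors has norm at most $3C_0\sqrt r\,s$. For fixed $I$ this has probability at most
\[
(3/s)^{4d+4pr}\bigl(12C_0\sqrt r\,s/\kappa\bigr)^{2r|I|}\leq(Cs)^d,
\]
because $2r|I|-4pr\geq10\eta rd\geq10d$. For a small constant $s$, the sum over $I$ is at most $\frac18$. So (R1) and (R2) hold with probability at least $\frac14$, with $\sigma=\min(s,s_1)/(2C_0)$.
\end{proof}

\subsection{A plurisubharmonic function}
Let $\lambda_1\leq\lambda_2\leq\cdots$ denote the singular values of a linear map. For $\rho\in(\C^2)^d$ and a non-zero vector $\e\in\ker\phi_\rho$, set
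\[
f_0(\rho,\e)=\log\frac{\lambda_2(\phi_\rho)\cdots\lambda_r(\phi_\rho)}{|\e|},\qquad
\delta_c(\rho)=\frac1d\sum_i\mathrm{Re}\bigl(1-\langle\rho_i,c_i\rangle\bigr).
\]
The function $\delta_c$ is pluriharmonic.

The group $(\C^*)^d\times SL_2$ acts on such pairs: the torus rescales the $\rho_i$, and $SL_2$ acts on all the $\rho_i$ and $\e_i$. For $X=(\alpha,S)$, with $\alpha\in\R^d$ and $S$ Hermitian and traceless, put $\|X\|=\max|\alpha_i|+\|S\|$. The action of $\exp X$ changes $f_0$ by at most $r\|X\|$.

\begin{lemm}\label{lemm:psh}
There are constants $\beta<1$ and $C$ with the following property. Assume $n\geq r$ and \textup{(R2)}. Let $\mathcal D$ be the set of pairs $(\rho,\e)$ as above such that all $|\rho_i|\leq1$ and $\delta_c(\rho)\leq5\beta$ for some balanced $c$. There is an upper semicontinuous function $f$ on $\mathcal D$, invariant under $U(1)^d\times SU(2)$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
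\item $f$ is subharmonic along holomorphic curves contained in $\mathcal D$;
\item $f_0-C\leq f\leq f_0+C$;
\item if all $|\rho_i|\leq e^{-\beta}$, if $\delta_c(\rho)\leq4\beta$ for some balanced $c$, and if $\|X\|<\beta$, then $\exp X\cdot(\rho,\e)\in\mathcal D$ and
\[
f(\exp X\cdot(\rho,\e))\leq f(\rho,\e)+C\|X\|.
\]
\end{enumerate}
\end{lemm}
\begin{proof}
We build local models of $f_0$ by eliminating all but $r$ variables, and then glue them.

\smallskip
(1) \emph{Charts.} Put $\sigma_1=\sigma/\sqrt r$. A \textsl{chart} is a pair $(c,P)$, with $c$ balanced and $P\subset V^2$ of dimension $r$, such that
\[
|(\phi_cv)_I|\geq\sigma_1|v|\qquad\text{for all }v\in Q:=P^\perp\text{ and all }|I|\geq(1-\eta/r)d.
\]
Charts form a compact set, invariant under $U(1)^d\times SU(2)$.

Every balanced $c$ belongs to a chart. Otherwise we could choose successively orthonormal vectors $v_1,\dots,v_r$ violating this inequality for sets $I_1,\dots,I_r$. Their span and the set $\bigcap I_j$ would contradict (R2).

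\smallskip
(2) \emph{Elimination.} Put $N=8/\sigma_1^4$ and $\beta=\eta/(40rN^2)$. Fix a chart, and let $\rho$ satisfy $|\rho_i|\leq1$ and $\delta_c(\rho)\leq20\beta$. Write $a_i=\langle\rho_i,c_i\rangle$, and define the holomorphic functions
\[
D_i=\frac1{1+N(1-a_i)},\qquad D=\diag(D_i).
\]
We have $|1-a_i|^2\leq|\rho_i-c_i|^2\leq2\,\mathrm{Re}(1-a_i)$. It follows that
\[
|D_i|\leq1,\qquad\mathrm{Re}\,D_i\geq0,\qquad|D_i|\,|\rho_i-c_i|\leq(2N)^{-1/2}=\sigma_1^2/4.
\]
Moreover $\mathrm{Re}\,D_i\geq\frac12$ when $N|1-a_i|\leq1$. The latter condition fails for at most $2N^2\cdot20\beta d=\eta d/r$ indices.

Let $K=\pr_Q\,\phi_c^*D\phi_\rho\colon V^2\to Q$. For $v\in Q$ we obtain
\[
\mathrm{Re}\langle Kv,v\rangle\geq\sum_i\mathrm{Re}\,D_i\,|(\phi_cv)_i|^2-\frac{\sigma_1^2}4|v|^2\geq\frac{\sigma_1^2}4|v|^2.
\]
So $K|_Q$ has an inverse, of norm at most $C_1=4/\sigma_1^2$. Define $J\colon P\to V^2$ by $Jv=v-(K|_Q)^{-1}Kv$. This map is holomorphic in $\rho$. It satisfies
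\begin{equation}\label{eq:J}
|v|\leq|Jv|\leq(1+C_1)|v|\quad(v\in P),\qquad|v-J\pr_Pv|\leq C_1|\phi_\rho v|\quad(v\in V^2),
\end{equation}
the last inequality because $v-J\pr_Pv=(K|_Q)^{-1}Kv$. In particular $\e=J\pr_P\e$.

We claim that, for $j\leq r$,
\[
\lambda_j(\phi_\rho)\leq\lambda_j(\phi_\rho J)\leq2(1+C_1)^2\lambda_j(\phi_\rho).
\]
The first inequality follows from~\eqref{eq:J} and the min-max principle. The second is clear if $\lambda_j(\phi_\rho)\geq1/(2C_1)$. Otherwise take a $j$-dimensional subspace on which $|\phi_\rho v|\leq\lambda_j(\phi_\rho)|v|$. On it, \eqref{eq:J} gives $|v|\leq2(1+C_1)|\pr_Pv|$ and $|\phi_\rho J\pr_Pv|\leq(1+C_1)|\phi_\rho v|$, which proves the claim.

Hence the function
\[
f_{c,P}(\rho,\e)=\log\frac{\lambda_2(\phi_\rho J)\cdots\lambda_r(\phi_\rho J)}{|\pr_P\e|}
\]
differs from $f_0$ by at most a constant $C_2$. It is subharmonic along holomorphic curves. Indeed, complete $\pr_P\e$ locally to a holomorphic basis $\pr_P\e,v_2,\dots,v_r$ of $P$, of determinant $1$ in a fixed orthonormal basis. As $\pr_P\e\in\ker\phi_\rho J$, we have
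\[
f_{c,P}=\log|\phi_\rho Jv_2\wedge\dots\wedge\phi_\rho Jv_r|.
\]

\smallskip
(3) \emph{Gluing.} On $\mathcal D$, set
\[
f=\max\Bigl\{f_{c,P}-\frac{2C_2}{5\beta}\,\delta_c:\ (c,P)\text{ a chart with }\delta_c(\rho)\leq20\beta\Bigr\}.
\]
This function is invariant, and it is upper semicontinuous by compactness. Some chart has $\delta_c\leq5\beta$, so $f_0-3C_2\leq f\leq f_0+C_2$. This is (b).

Where $f$ is finite, a chart with $\delta_c>10\beta$ cannot attain the maximum. A maximizing chart therefore remains available at nearby points, and the local sub-mean value inequality follows. This is (a).

In (c), each $\exp X\cdot\rho_i$ has norm at most $1$ and is within $\beta$ of $\rho_i$. So the new pair is in $\mathcal D$. For the inequality we may assume that $f(\rho,\e)$ is finite. Let $\|X_0\|=\beta$. The function $\zeta\mapsto f(\exp(\zeta X_0)\cdot(\rho,\e))$ is subharmonic on the strip $|\mathrm{Re}\,\zeta|<1$. By invariance it depends only on $\mathrm{Re}\,\zeta$, so it is convex. It exceeds its value at $0$ by at most $r\beta+4C_2$. Convexity improves this bound to $(r\beta+4C_2)|\zeta|$, which gives (c).
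\end{proof}

\subsection{Choice of weights}
The next lemma bounds $d$ curvature densities by a single one. The price is a change of metrics that is small for most indices at each point.

\begin{lemm}\label{lemm:weights}
Let $w_1,\dots,w_d\geq0$ be smooth on $\overline{\mathbb D}$, with average $\bar w$, and let $0<\beta<1$. There are functions $s_i\geq0$ of class $\mathcal C^2$ and a Lipschitz function $\mu\geq0$ such that
\[
0\leq w_i+\square s_i\leq\mu,\qquad s_i(0)\leq T(w_i),\qquad T(\mu)\leq\frac2\beta T(\bar w),
\]
and such that, at every point, at most $\beta d$ indices satisfy $s_i>2\beta$.
\end{lemm}
\begin{proof}
Let $\chi(s)=\min(1,s_+/\beta)$. For $R>0$, consider the system
\[
\square s_i=\mu\,\chi(s_i)-w_i,\qquad s_i|_{\partial\mathbb D}=0,\qquad\mu=R\Bigl(\sum_j\chi(s_j)-\frac{\beta d}2\Bigr)_+.
\]
The right-hand sides are bounded Lipschitz functions of $(s_j)$. Schauder's fixed point theorem gives a solution, which is $\mathcal C^2$ by elliptic regularity. The function $s_i$ is superharmonic where it is negative, so $s_i\geq0$.

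Jensen's formula gives $s_i(0)+T(\mu\chi(s_i))=T(w_i)$. Hence $s_i(0)\leq T(w_i)$. Summing over $i$ and using $\mu\sum\chi(s_i)\geq\mu\beta d/2$, we get the bound on $T(\mu)$.

We show that the last property holds for large $R$. If not, there are a sequence $R\to\infty$, points $t_R\to t_*$, and a fixed set $I$ with $|I|>\beta d$, such that $s_i(t_R)>2\beta$ for $i\in I$. Let $g_i$ solve $\square g_i=-w_i$ with zero boundary values. Then $s_i-g_i$ is subharmonic, so $0\leq s_i\leq g_i$. In particular $t_*\in\mathbb D$.

Along a subsequence, $s_i$ converges in $L^1$ and almost everywhere to a function $s_i^*$ with $s_i^*-g_i$ subharmonic. The sub-mean value inequality gives $s_i^*(t_*)\geq2\beta$ for $i\in I$. Now $s_i^*$ is upper semicontinuous, and its means over small discs around $t_*$ tend to $s_i^*(t_*)$. So the set $\{s_i^*>\beta\}$ has density $1$ at $t_*$.

The intersection of these sets over $i\in I$ thus has positive measure. Almost everywhere on it, $\mu\geq R\beta d/2$ for large $R$. By Fatou's lemma $T(\mu)\to\infty$, a contradiction.
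\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
If $n\geq r$, take an arrangement given by Lemma~\ref{lemm:random}. If $n<r$, take any arrangement in linear general position.

\smallskip
(1) \emph{Balanced metrics.} Along the disc, choose a holomorphic basis $\e=(x,y)$ of $\Lambda$. Choose nowhere vanishing holomorphic maps $\rho_i$ to $\C^2$ such that $\rho_i\wedge\e=\rho_{i1}y-\rho_{i2}x$ generates $p_i$. Then $\phi_\rho\e=0$. At the centre, $\rho_i$ is proportional to $(x_i,y_i)$, and the hypothesis on $\Sigma$ says that $\ker\phi_\rho=\C\e$.

At most $n<d/2$ of the points $p_i$ coincide, so the configuration $([\rho_i])$ in $\P^1$ is stable for $SL_2$. By the Kempf--Ness theorem~\cite{KN}, there is a unique positive Hermitian $\gamma\in SL_2$ for which the family $c_i=\gamma\rho_i/|\gamma\rho_i|$ is balanced. It depends smoothly on $\rho$.

The ratios $|\gamma\e|^2/|x\wedge y|$ and $|\rho_i\wedge\e|/(|\gamma\rho_i||\gamma\e|)$ do not depend on our choices. They are positive continuous functions on $G$. So, up to bounded terms,
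\begin{equation}\label{eq:heights}
T_B=2[\log|\gamma\e|],\qquad h_i=[\log|\gamma\rho_i|].
\end{equation}

\smallskip
(2) \emph{Curvature.} Near a point $t_0$, use a normal frame for the metric $|\gamma\cdot|$. After a holomorphic $SL_2$-valued change of $(\rho,\e)$, we then have
\begin{equation}\label{eq:normal}
\gamma=1+\theta\diag(1,-1)|t-t_0|^2+O(|t-t_0|^3),\qquad\theta\in\R.
\end{equation}
Such a change multiplies $\gamma\rho$ and $\gamma\e$ by a function with values in $SU(2)$.

In this frame put $w_i(t_0)=\square\log|\rho_i|(t_0)$. Intrinsically $w_i=|\rho_i\wedge\nabla\rho_i|^2/(2|\gamma\rho_i|^4)$, where $\nabla$ is the Chern connection. So $w_i$ is smooth and non-negative.

Let $\nu(b)=(|b_1|^2-|b_2|^2)/|b|^2$ and $\nu_i=\nu(\rho_i(t_0))$. From~\eqref{eq:normal} we compute, at $t_0$,
\[
\square\log|\gamma\rho_i|=w_i+\theta\nu_i,\qquad\square\,\nu(\gamma\rho_i)=-4\nu_iw_i+2\theta(1-\nu_i^2).
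\]
The balancing condition gives $\sum_i\nu(\gamma\rho_i)\equiv0$. Therefore
\begin{equation}\label{eq:theta}
\sum_i\square\log|\gamma\rho_i|=d\bar w,\qquad\theta\sum_i(1-\nu_i^2)=2\sum_i\nu_iw_i.
\end{equation}
The first identity and~\eqref{eq:heights} prove $\sum h_i\succeq0$.

\smallskip
(3) \emph{Small dimensions.} The maps $\phi_\rho$ represent a morphism $(\Lambda^\vee\otimes V)/\O\to\bigoplus p_i^\vee$ on $G$, which is injective at the centre. One of its minors of size $2n+1$ is non-zero there. This minor is a section of $nB-\sum_{i\in I}E_i$, with $|I|=2n+1$. So $\frac12T_B\preceq\sum_{i\in I}h_i$, which settles the case $n<r$. Assume from now on that $n\geq r$.

\smallskip
(4) \emph{The bound $|\theta|\leq C\bar w$.} Work at $t_0$ in the frame~\eqref{eq:normal}. By symmetry we may assume $|y|\geq|x|$. Since $\e_i$ is a multiple of $\rho_i$, we have $|y_i|^2=\frac12(1-\nu_i)|\e_i|^2$.

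For $I=\{i:\nu_i>1-\sigma^2\}$ this gives $|y_I|\leq\sigma|y|$. By (R1), $|I|<(\frac12-2\eta)d$. As $\sum\nu_i=0$, we get
\[
\sum_i(1-\nu_i^2)\geq\sigma^2\sum_{i\notin I}(1+\nu_i)\geq\sigma^2(d-2|I|)\geq4\eta\sigma^2d.
\]
The bound now follows from~\eqref{eq:theta}. With~\eqref{eq:heights}, it yields
\begin{equation}\label{eq:Tw}
T(\bar w)\preceq\max_jh_j,\qquad T(w_i)\preceq C\max_jh_j.
\end{equation}

\smallskip
(5) \emph{An almost subharmonic function.} Apply Lemma~\ref{lemm:weights}, with the constant $\beta$ of Lemma~\ref{lemm:psh}. Define
\[
\psi_i=\log|\gamma\rho_i|+s_i+\beta,\qquad\hat\rho_i=e^{-\psi_i}\gamma\rho_i=e^{-\beta-s_i}c_i,\qquad\Psi=f(\hat\rho,\gamma\e).
\]
At every point, $|\hat\rho_i|\leq e^{-\beta}$ and $\delta_c(\hat\rho)\leq\frac1d\sum\min(1,\beta+s_i)\leq4\beta$. So $\Psi$ is defined and upper semicontinuous, and Lemma~\ref{lemm:psh}(c) applies at every point. By (2) and (4), $|\square\psi_i|\leq\mu+C\bar w$ for all $i$.

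Fix $t_0$ and use the frame~\eqref{eq:normal}, which does not affect $\Psi$. Write
\[
\psi_i=\mathrm{Re}\,q_i+\square\psi_i(t_0)|t-t_0|^2+o(|t-t_0|^2),
\]
with holomorphic polynomials $q_i$. Up to the action of $U(1)^d$, the holomorphic curve $((e^{-q_i}\rho_i)_i,\e)$ equals $\exp X(t)\cdot(\hat\rho,\gamma\e)$, where
\[
X=\bigl((\psi_i-\mathrm{Re}\,q_i)_i,\,-\log\gamma\bigr),\qquad
\|X(t)\|\leq C(\mu+\bar w)(t_0)|t-t_0|^2+o(|t-t_0|^2).
\]
By Lemma~\ref{lemm:psh}(a) and (c), the mean of $\Psi$ on the circle $|t-t_0|=\varrho$ is at least
\[
\Psi(t_0)-C(\mu+\bar w)(t_0)\varrho^2-o(\varrho^2).
\]
By the Blaschke--Privalov criterion, $\Psi+g$ is subharmonic when $\square g=C(\mu+\bar w)$. Thus
\[
[\Psi]\geq-C\,T(\mu+\bar w).
\]

\smallskip
(6) \emph{Conclusion.} Since $\|\phi_{\hat\rho}\|\leq1$, we have $\Psi\leq C-\log|\gamma\e|$ on the unit circle. At the centre,
\[
\lambda_j(\phi_{\hat\rho})\geq e^{-\beta-\max s_i(0)}\lambda_j(\phi_c).
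\]
For $j\geq2$, the number $\lambda_j(\phi_c)$ is positive and depends only on the centre. Hence $\Psi(0)+\log|\gamma\e|(0)\succeq-r\max s_i(0)$. Altogether,
\[
[\log|\gamma\e|]\preceq r\max_iT(w_i)+C\,T(\mu+\bar w).
\]
We conclude by~\eqref{eq:heights}, \eqref{eq:Tw} and the bound $T(\mu)\leq2T(\bar w)/\beta$.\qed

\subsection{Proof of Theorem~\ref{theo:main}}
Take an arrangement given by Proposition~\ref{prop:key}, and its Fermat cover with ramification $m$. Let $Z\subset Y'$ be the preimage of $\P(\Omega_U)\setminus\Sigma$. Discs centred in $Z$ lift to $\widehat Y$. For such discs, set
\[
\tau=T_A-\tfrac12T_B,\qquad l=T_L+\tfrac4mT_A.
\]
Up to bounded terms, $T_\Phi=T_L+2\tau$ and $T_{uH_i-E_i}=\tau-T_A/m+h_i$.

The divisors~\eqref{eq:eff} are effective and avoid the centre. Using $T_A\succeq0$, $\sum h_i\succeq0$ and $d\leq4n$, we deduce
\[
h_i\preceq l+\tau,\qquad(d/n-2)\,\tau\preceq l.
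\]
Proposition~\ref{prop:key} now gives
\[
T_A=\tfrac12T_B+\tau\preceq C(l+\tau)+\tau\preceq\Bigl(C+\frac{C+1}{d/n-2}\Bigr)l.
\]
The last coefficient is at most the constant $C'=C+(C+1)/\varepsilon$. Thus $T_L\succeq(1/C'-4/m)T_A$. Fix an integer $m=m(\varepsilon)\geq5C'$. Then $T_{mL-A}\succeq0$.

Apply Lemma~\ref{lemm:disc} to $mL-A$. We may replace $M_0$ by a large multiple of an ample bundle $L+jA$. Taking $k$ large, we find $N$ such that $\Bs(NL-A)\cap Z=\emptyset$.

The varieties $Y'$ form a smooth projective family over the space of arrangements in linear general position. For each $N$, the condition $\Bs(NL-A)\cap Z=\emptyset$ defines a constructible subset of this irreducible space. The union of these countably many subsets has positive measure, so one of them contains a non-empty Zariski open set. On it, $\BB(\Delta)\subset\Sigma$ for multiplicities $m$, and hence for all larger multiplicities. Lemma~\ref{lemm:sigma} gives the other inclusion.\qed

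\begin{rema}
Theorem~\ref{theo:A} is false with $m_0=2$. For $n=2$, $d=6$ and $m=2$, the Fermat cover is a K3 surface, which has no non-zero symmetric differential.
\end{rema}

\section{Ampleness modulo boundary with low multiplicities}\label{se:K3}
We deduce Theorem~\ref{theo:C} from a bound of Seshadri type on $G$. As in Lazarsfeld's proof of the Brill--Noether theorem~\cite{Laz86}, the key is that all curves in the primitive linear system of a K3 surface of Picard number one are integral.

We also use the following inequality of Ein--Lazarsfeld and Xu~\cite{EL,Xu}. If an integral curve $\mathcal C$ on a smooth projective surface has multiplicities $\mu_1,\dots,\mu_s\geq1$ at very general points, then $\mathcal C^2\geq\sum\mu_i^2-\min\mu_i$.

\begin{prop}\label{prop:seshadri}
Let $t>1$ be rational, with $t(t-1)>(2n-2)d$. For a general arrangement, $tB-\sum E_i$ is ample on $G$.
\end{prop}
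\begin{proof}
Let $t_0>1$ satisfy $t_0(t_0-1)=(2n-2)d$. The class $tB-\sum E_i=(t-d)B+\sum p_i^\vee$ is ample for $t>d$. Ampleness is open in proper families \cite[Theorem 1.2.17]{Laz}. So it suffices to find one arrangement for which $t_0B-\sum E_i$ is nef.

Let $S$ be a K3 surface with $\mathrm{Pic}\,S=\mathbb Z\mathcal H$, where $\mathcal H$ is ample and $\mathcal H^2=2n-2$. The space $V=H^0(S,\mathcal H)$ has dimension $n+1$ and no base point~\cite{Huy}. Let $\ell_i$ be evaluation at very general points $z_1,\dots,z_d\in S$. This arrangement is in linear general position.

Consider an integral curve in $|k\mathcal H|$, and let $M$ be the sum of its multiplicities at the $z_i$. The inequality above and Cauchy--Schwarz give $M(M-1)\leq(2n-2)dk^2$. Hence $M\leq t_0k$. By additivity, this bound holds for every divisor in $|k\mathcal H|$.

Now take a smooth projective curve $\mathcal C\to G$, and put $k=\deg B$ and $b_i=\deg E_i$. Since $p_i^\vee$ is nef, $b_i\leq k$. So we may assume $k>0$. Push forward the incidence variety
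\[
\{(a,[\ell]):a\in\mathcal C,\ \ell|_{\Lambda_a}=0\}
\]
to the dual projective space. We obtain an effective divisor $F$ of degree $k$.

We claim that $F$ has multiplicity at least $b_i$ at $\ell_i$. If $\ell_i$ vanishes on all $\Lambda_a$, then $F$ is a cone with vertex $\ell_i$, and its multiplicity there is $k\geq b_i$. Otherwise intersect $F$ with a general line $\{\ell_i+s\ell\}$. The local intersection number is the length, along $s=0$, of the zero scheme of the section $\ell_i+s\ell$ of $\Lambda^\vee$ on $\mathcal C\times\C$. This scheme contains the zero scheme of $\ell_i$ on $\mathcal C\times\{0\}$, which has length $b_i$. The claim follows.

Each pencil $\Lambda_a\subset V$ has finitely many base points on $S$, because its members are integral. So the image of $S$ in the dual space is not contained in $F$. The pull-back of $F$ is a divisor in $|k\mathcal H|$ with multiplicity at least $b_i$ at $z_i$. Therefore $\sum b_i\leq t_0k$.
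\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:C}]
We may assume that all $u_i$ equal $u=1-1/m$. The hypothesis $u^2d\geq8n$ gives $ud/2\geq4n$ and
\[
\frac{ud}2\Bigl(\frac{ud}2-1\Bigr)=\frac d4(u^2d-2u)>(2n-2)d.
\]
So there is a rational $t$ with $n\leq t<ud/2$ to which Proposition~\ref{prop:seshadri} applies. By Lemma~\ref{lemm:phi},
\[
tL-(ud-2t)A\sim_\Q\Bigl(tB-\sum_iE_i\Bigr)+\Bigl(t\Phi-\sum_i(uH_i-E_i)\Bigr)
\]
on $\widehat Y$. The first term on the right is semiample. The second is effective and supported over $\A$, by~\eqref{eq:eff}. Since $ud-2t>0$, the locus $\BB_+(L)$ lies over $\A$.
\end{proof}

\begin{ques}
What is the least possible value of $m_0$? For $m=2$, what is the asymptotic growth of the least admissible $d$?
\end{ques}

\section{Obstructions for special arrangements}\label{se:special}
\begin{proof}[Proof of Theorem~\ref{theo:D}]
We first observe that no quadric contains all binary forms of degree $k$ with a root of multiplicity at least $k/2$. Indeed, the space of such quadrics is $SL_2$-invariant. If non-zero, it contains a highest weight vector
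\[
\sum_i(-1)^i\binom{2j}ia_ia_{2j-i},\qquad2j\leq k,
\]
where the $a_i$ are the normalized coefficients of the form. This quadric does not vanish on the monomial $X^{k-j}Y^j$, which has a root of multiplicity $k-j\geq k/2$.

Let $\mathcal P$ be the space of binary forms of degree $2m-1$. Identify $V^\vee$ with $\mathcal P\oplus\mathcal P\oplus\C^{n+1-4m}$. Let $\mathcal Z$ be the irreducible set of triples
\[
(g\lambda,\,g\lambda',\,z),\qquad g=\lambda^{m-1}a,
\]
where $\lambda,\lambda'$ are linear forms, $a$ is a form of degree $m-1$, and $z$ is arbitrary.

No quadric contains $\mathcal Z$. The three components can be rescaled independently, so it suffices to consider multihomogeneous equations. The observation excludes all of them, except possibly a bilinear relation $Q(g\lambda,g\lambda')=0$. Taking $\lambda'=\lambda$, the observation shows that $Q$ is alternating. Then $Q(gX,gY)=0$ for all $g$ of degree $2m-2$ with a root of multiplicity $m-1$. By the observation again, this holds for all $g$. The elements $gX\wedge gY$ correspond to the polynomials $(s-t)g(s)g(t)$, so they span $\bigwedge^2\mathcal P$. Hence $Q=0$.

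Therefore $d$ general points $\ell_i\in\mathcal Z$ satisfy the genericity hypothesis of Theorem~\ref{theo:DR}.

Evaluating the first two components at a point of $\P^1$ gives independent vectors $x,y\in V$. This defines a curve of flags, not contained in the boundary, with $\deg A=2m-1$ and $\deg B=4m-2$. Along it, $x_i=g\lambda$ and $y_i=g\lambda'$, with the forms attached to $\ell_i$. Thus at every point
\[
\ord E_i\geq\ord g\geq(1-1/m)\ord(g\lambda)=u\ord H_i.
\]
By Lemma~\ref{lemm:phi}, $\Phi$ restricts to zero on a lift of the curve to $\widehat Y$. So $L$ has degree zero on this lift, whose image in $Y'$ lies in $\BB_+(L)$.
\end{proof}

\section{Applications to complex hyperbolicity}\label{se:hyp}
We follow the scheme of~\cite{DR} and use two results stated there. The first is the fundamental vanishing theorem, which comes from~\cite{CDR}: a non-constant orbifold entire curve lies in the orbifold augmented base locus. The second is the orbifold Brody criterion: a smooth pair is Kobayashi-hyperbolic if neither it nor any intersection of boundary components, with the induced orbifold structure, carries a non-constant orbifold entire curve.

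\begin{proof}[Proof of Theorem~\ref{theo:E}]
An intersection of $n-k$ hyperplanes is a $\P^k$ carrying a general arrangement of $d-(n-k)$ hyperplanes. Either numerical hypothesis passes from $(n,d)$ to $(k,d-n+k)$.

For $k\geq2$, the induced orbifold cotangent bundle is ample modulo boundary, by Theorem~\ref{theo:A} or Theorem~\ref{theo:C}. For $k=1$, the induced orbifold divisor has degree greater than $2$. So no stratum carries a non-constant orbifold entire curve, and the orbifold Brody criterion applies.

Now take an entire curve in the Fermat cover. Its image in $\P^n$ is an orbifold entire curve, for multiplicities $m$, in the smallest stratum that contains it. It is therefore constant. Since the cover is finite and compact, it is Kobayashi-hyperbolic by Brody's theorem.
\end{proof}

\end{document}
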